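\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\trd}{\operatorname{tr.d.}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
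\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Green points without Schanuel's conjecture]{Natural models of theories of green points without Schanuel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the multiplicative group or any complex elliptic curve. We study its expansions by dense subgroups $\exp(\eps\R)+\Gamma$, assuming no conjecture. Let $\Gamma$ be divisible of finite rank and let the direction $\eps$ avoid a countable set. Without complex multiplication, the expansion is an $\omega$-saturated model of a theory of green points, its isomorphism type is independent of $\eps$, and every theory of green points has such a model. With complex multiplication it is superstable, but not always $\omega$-stable. In the exceptional directions we still obtain $\omega$-stable structures, by taking a suitable countable group for $\Gamma$.
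\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to realise the theories of green points on the complex numbers unconditionally. These theories are due to Poizat \cite{Poi} and, in the generality used here, to Caycedo \cite{Cay}. They describe the multiplicative group or an elliptic curve $A$, written additively, together with a divisible subgroup $G$ of \emph{green points} which behaves as if it had half the dimension of $A$. They are $\omega$-stable of Morley rank $\omega\cdot2$.

Building on \cite{Zil}, Caycedo and Zilber \cite{CZ} found models of the form
\[
G=\exp(\eps\R)+\Gamma,\qquad \eps=1+\beta i,
\]
where $\exp:\C\to A(\C)$ is the exponential map, with kernel $\Lambda$, and $\Gamma$ is divisible of finite rank. For $A=\Gm$ they assume a case of Schanuel's conjecture, which by \cite{BKW} holds for all but countably many $\beta$. For elliptic curves they assume an elliptic Schanuel conjecture, with no unconditional case. They also require that the curve have no complex multiplication (CM) and that $\Lambda$ be invariant under complex conjugation. In both settings they ask whether the models are $\omega$-saturated. Zhang \cite{Zh1,Zh2} has since treated related expansions of the real field, again under Schanuel hypotheses known for generic parameters.

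Our main results are Theorems~\ref{thm:main} and~\ref{thm:all}. We state them here in simplified form.

\begin{ThmA}
Let $A$ be $\Gm$ or a complex elliptic curve without CM. Let $\Gamma\subset A(\C)$ be divisible of finite rank, and non-trivial if $A=\Gm$. For all but countably many $\beta\in\R$, the structure
\[
\bigl(A(\C),\ \exp((1+\beta i)\R)+\Gamma\bigr),
\]
with constants for the divisible hull of $\Gamma$, is an $\omega$-saturated model of a theory of green points, and these models are all isomorphic. Every theory of green points for $A$ has a model of this form.
\end{ThmA}

For elliptic curves, this removes the conjecture and the condition on $\Lambda$, at the cost of countably many $\beta$. For both kinds of group it identifies the theory obtained and answers the question of $\omega$-saturation. In fact we show that the structures of \cite{CZ} are $\omega$-saturated whenever they are models at all. With CM the answer changes.

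\begin{ThmB}
Let $A$ be an elliptic curve with CM and let $\Gamma$ be divisible of finite rank. For all but countably many $\beta$ the structure above is superstable. It is then $\omega$-stable if $\Gamma$ contains all torsion points, and it is not $\omega$-stable if $\Gamma$ is torsion-free.
\end{ThmB}

The third theorem has no exceptional directions. Call $\eps\in\C^*$ \emph{admissible} if $\eps\notin\R\cup i\R$ when $A=\Gm$, and if $\eps\R\cap\Lambda=\{0\}$ when $A$ is elliptic. These are the conditions imposed in \cite{CZ}.

\begin{ThmC}
Let $A$ be $\Gm$ or any complex elliptic curve, and let $\eps$ be admissible. There is a countable divisible group $\Gamma$ such that $(A(\C),\exp(\eps\R)+\Gamma)$ is $\omega$-stable. In particular, for every real $\beta\ne0$ there is a countable divisible $Q\subset\R$ such that $(\C^*,\exp((1+\beta i)\R+Q))$ is $\omega$-stable.
\end{ThmC}

One would like to obtain a model of a theory of green points for every admissible $\eps$ with $\Gamma$ of finite rank. We do not prove this. It is equivalent to the transcendence inequality \eqref{eq:PI} below, which for $A=\Gm$ and $\eps=1+i$ implies that the numbers $p^i$, $p$ prime, generate a field of infinite transcendence degree. To our knowledge that is open. For such groups we do show, in every admissible direction and without CM, that only countably many types over a countable set are realised, and that definable subsets of $G$ are countable or co-countable.

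Several ideas are borrowed. The use of complex conjugation, and of an open map and density to find green points, comes from \cite{Zil,CZ}. Differentiating with respect to a generic exponent is the idea of \cite{BKW}. The use of the weak CIT and the Mordell--Lang theorem follows \cite{Poi,Cay}. Working over a countable closed field is the method of Bays and Kirby \cite{BK}. Our isomorphism statement is modelled on that of Gallinaro and Kirby \cite{GK} for generic powers, and Theorem~C on Kirby's blurred exponentiation \cite{KirB}.

Section~\ref{sec:th} sets up the theories and Section~\ref{sec:pre} collects preliminaries. Section~\ref{sec:mod} contains the analytic arguments and Section~\ref{sec:st} the model theory needed for Theorems~A and~B. Theorem~C is proved in Section~\ref{sec:all}.

\section{The theories}\label{sec:th}

From now on $A$ is $\Gm$ or an elliptic curve, defined over a countable subfield $k_0$ of $\C$. Put $k_A=\End(A)\otimes\Q$. This is $\Q$, or an imaginary quadratic field in the CM case.

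A \emph{coloured structure} is a pair $\A=(A(K),G)$, where $K\supset k_0$ is an algebraically closed field and $G$ is a divisible subgroup of $A(K)$. The language has predicates for $G$ and for the subvarieties of the powers of $A$ defined over $k_0$. The reduct without $G$ is bi-interpretable with the field $K$ with $k_0$ named \cite[Section 2.1]{Cay}. Unlike \cite{Cay}, we do not ask that $G$ be an $\End(A)$-module, and we take ranks over $\Z$. This matters only in the CM case. We call $\A$ \emph{tame} if $k_A=\Q$ or $G$ contains all torsion points.

A \emph{field} of $\A$ is an algebraically closed subfield $F$ of $K$ containing $k_0$. We write $F\gen Y$ for the field generated over $F$ by a set of points $Y$, and $FF'$ for the field generated by $F\cup F'$. Put $G(F)=G\cap A(F)$. An isomorphism of fields over $k_0$ is \emph{coloured} if it and its inverse preserve green points. A \emph{green extension} of $F$ is a field $F\gen y$ with $y$ a finite green tuple.

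Let $\rk(y/F)$ be the rank of the group generated by $y$ in $A(K)/A(F)$. The tuple $y$ is \emph{independent over $F$} if this rank is its length. For $F\subset F'$ the group $G(F')/G(F)$ is a $\Q$-vector space, and a green tuple representing a basis of it is called a \emph{basis of $F'$ over $F$}. For extensions of finite transcendence degree the \emph{predimension} is
\[
\delta(F'/F)=2\trd(F'/F)-\dim_\Q G(F')/G(F)\in\Z\cup\{-\infty\}.
\]
It is additive in towers. Since $G(F_1)/G(F_1\cap F_2)$ embeds in $G(F_1F_2)/G(F_2)$, we also have
\begin{equation}\label{eq:sub}
\delta(F_1F_2/F_2)\le\delta(F_1/F_1\cap F_2).
\end{equation}
We say that $F$ is \emph{strong in} $P\supset F$ if $\delta(F'/F)\ge0$ for all $F'\subset P$ of finite transcendence degree over $F$. It is \emph{strong} if it is strong in $K$, and \emph{closed} if moreover $\delta(F'/F)>0$ whenever $F'\neq F$. Equivalently, $F$ is strong (closed) if $2\trd(y/F)\ge n$ (respectively $>n$) for all $n\ge1$ and all $y\in G^n$ independent over $F$.

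\begin{Lemm}\label{lem:basic}
\begin{enumerate}
\item A field which is strong in a strong field is strong. Directed unions of strong fields are strong.
\item If $F$ is strong and $Y\subset G$, there is a least strong field containing $F\gen Y$, the \emph{hull} of $Y$ over $F$. It is the union of the hulls of the finite subsets of $Y$, and these are green extensions of $F$.
\item If $F$ is strong and $\delta(F'/F)=0$, then $F'$ is a strong green extension of $F$, and it lies in every closed field containing $F$. Such extensions are closed under composita.
\item Let $F$ be strong. Call $g\in G$ \emph{free over $F$} if it lies in no extension of $F$ of predimension $0$. Then $F\gen g$ is strong and $\delta(F\gen g/F)=1$.
\end{enumerate}
\end{Lemm}
\begin{proof}
(1) If $F$ is strong in a strong $P$, then $\delta(F'/F)\ge\delta(F'P/P)+\delta(F'\cap P/F)\ge0$. For unions, the transcendence degree of a tuple over the union is attained over some member.

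(2) For finite $Y$, choose $F'\supset F\gen Y$ minimising first $\delta(F'/F)$ and then $\trd(F'/F)$. It is strong by additivity, and generated by a basis by minimality. If $P\supset F\gen Y$ is strong, then $\delta(F'/F'\cap P)\ge0$ by \eqref{eq:sub}, so $F'\cap P=F'$. For general $Y$ use (1).

(3) The field $F'$ is strong by additivity. A basis generates it, since a proper subfield containing a basis would have negative predimension. For strong $P\supset F$ we have $0\le\delta(F'P/P)\le-\delta(F'\cap P/F)\le0$. Take $P$ to be closed, or to be a second extension of predimension $0$.

(4) Every extension of $F$ containing $g$ has predimension at least $1$, and $\delta(F\gen g/F)\le1$.
\end{proof}

A \emph{base} of $\A$ is a strong field $F_0$, of finite transcendence degree over $k_0$, such that $G(F_0)$ has finite rank. A base exists if and only if there is a constant $c$ such that
\begin{equation}\label{eq:PI}
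2\trd(y/k_0)\ge n-c\qquad\text{for all $n$ and all $\Z$-linearly independent }y\in G^n.
\end{equation}
Indeed, a base gives $c=\rk G(F_0)$. Conversely, under \eqref{eq:PI}, a field minimising $2\trd(F/k_0)-\rk G(F)$ is a base.

An irreducible $V\subset A^n$ is \emph{rotund} if $2\dim MV\ge\rk M$ for all integer matrices $M$ with $n$ columns. The structure $\A$ has the \emph{EC-property} if $G^n\cap V$ is Zariski dense in $V$ for every rotund $V\subset A^n$ of dimension $n/2$.

Suppose $k_A=\Q$. Let $X_0$ be the divisible hull (torsion included) of finitely many points, with a divisible subgroup $\Gamma_0$ coloured green. Caycedo's \emph{theory of green points} $T_{X_0}$ is complete. Its models are the coloured structures with the EC-property in which $X_0$ is named and strongly embedded \cite[Section 2]{CZ}. In our terms, the last condition says that $F_0=k_0(X_0)^{\rm alg}$ is strong and $G(F_0)=\Gamma_0$. So a structure with the EC-property expands to a model of some $T_{X_0}$ exactly when it has a base.

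\begin{Lemm}\label{lem:gen}
If $\A$ has the EC-property, then every point $a$ is algebraic over $k_0(y)$ for some $y\in G^2$. If $a$ lies in a closed field $D$, then $y$ can be taken in $D$.
\end{Lemm}
\begin{proof}
Fix an irreducible curve $X\subset A^2$ over $k_0^{\rm alg}$ which is not a coset of a subgroup. Then $X+(a,0)$ is rotund, so it has a green point $y$. As $X$ has finite fibres over the second coordinate, $a$ is algebraic over $k_0(y)$. If $a$ is in $D$ and $y$ is not, then $y$ is generic on the curve over $D$. Then $\rk(y/D)=2$ and $\trd(y/D)=1$, so $D$ is not closed.
\end{proof}

\section{Some preliminaries}\label{sec:pre}

\subsection{Exponentiation}

Let $A^c$ be the complex conjugate of $A$, with period group $\bar\Lambda$. If $A^c$ is isogenous to $A$, fix $\lambda\in\C^*$ with $\lambda\bar\Lambda\subset\Lambda$ and put
\[
\mu=\lambda\bar\eps/\eps.
\]
This is the case for $\Gm$, with $\lambda=1$, and for all CM curves.

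If $\eps$ is admissible, then $\mu\notin k_A$. For $\Gm$ this holds because $|\mu|=1$ and $\mu\ne\pm1$. For an elliptic curve, if $\mu\in k_A$, then the reflection $z\mapsto\mu^{-1}\lambda\bar z$ preserves $\Q\Lambda$, so its axis $\eps\R$ contains a non-zero period.

We use Ax's theorem in the following form. The real analytic version follows from the holomorphic one by complexifying locally.

\begin{Fact}[{\cite{Ax71,Ax72}, \cite[Theorem 3.8]{Kir}}]\label{f:ax}
Let $S$ be a complex semiabelian variety and $z$ a non-constant analytic map from a connected real analytic manifold to the Lie algebra of $S$. Let $B$ be the least algebraic subgroup of $S$ with a coset containing the image of $\exp_Sz$. Then $\trd(z,\exp_Sz/\C)\ge\dim B+1$.
\end{Fact}

Every real analytic subset of $\R^N$ is a countable union of connected analytic submanifolds \cite{BM}. We fix such a decomposition for each set and call its members \emph{strata}.

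\subsection{Intersections with cosets}

Varieties here are over an algebraically closed extension of $k_0$. For irreducible $Y\subset A^n$, let $[Y]$ be the least coset of an algebraic subgroup containing $Y$.

\begin{Fact}[Weak CIT]\label{f:cit}
For every algebraic family $(V_p)$ of subvarieties of $A^n$ there is a finite set $\mathcal B$ of connected algebraic subgroups with the following property. Every irreducible $Y\subset V_p$ lies in an irreducible $Y'\subset V_p$ such that $[Y']$ is a coset of a member of $\mathcal B$ and
\[
\dim[Y']-\dim Y'\le\dim[Y]-\dim Y.
\]
\end{Fact}

This is the iterated form of \cite[Theorem 4.6]{Kir}. That theorem gives, for a family in a semiabelian variety $S$, finitely many proper subgroups whose cosets contain all components of excess dimension of the intersections of the $V_p$ with cosets. To deduce the Fact, take $Y'$ maximal subject to the inequality, and replace $V_p$ by a component containing $Y'$. By maximality, either $[Y']=S$, or $Y'$ is a component of excess dimension of $V_p\cap[Y']$. In the second case, intersect with the resulting coset, translate, and use induction on $\dim S$.

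\begin{Fact}[Mordell--Lang \cite{Lau,McQ}]\label{f:ml}
If $\Gamma$ is a subgroup of $A$ of finite rank and $W\subset A^l$ is a subvariety, then $W\cap\Gamma^l$ is covered by finitely many cosets $\gamma+B\subset W$, with $\gamma\in\Gamma^l$ and $B$ a connected algebraic subgroup.
\end{Fact}

\begin{Fact}[\cite{BGH}]\label{f:kum}
If $V\subset A^n$ is irreducible and $[V]=A^n$, then the number of components of the preimage of $V$ under multiplication by $N$ is bounded independently of $N$.
\end{Fact}

Let $n-r(Y)$ be the rank of the group of $m\in\Z^n$ such that $m\cdot y$ is constant on $Y$, and put
\[
\Delta(Y)=2\dim Y-r(Y).
\]
If $Y$ is the locus of $y$ over a field $F$, then $\Delta(Y)=2\trd(y/F)-\rk(y/F)$.

\begin{Lemm}\label{lem:cit}
For every family $(V_p)$ there is a finite set $\Sigma$ of integer matrices with independent rows and with the following property. For every irreducible $Y\subset V_p$ there are $M\in\Sigma$, with $l\ge0$ rows, and an irreducible $Y'$ on which $M$ is constant, such that $Y\subset Y'\subset V_p$ and
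\begin{equation}\label{eq:cit1}
2\dim Y'-(n-l)\ge\Delta(Y).
\end{equation}
If $k_A=\Q$, then also
\begin{equation}\label{eq:cit2}
(n-l)-\dim Y'\le r(Y)-\dim Y.
\end{equation}
\end{Lemm}
\begin{proof}
For each $B\in\mathcal B$ take a matrix whose rows are a basis of the integer vectors annihilating $B$. Let $Y'$ be as in Fact~\ref{f:cit}, so that $n-l=r(Y')$. If $k_A=\Q$, then $r(Y)=\dim[Y]$ and $r(Y')=\dim[Y']$, which gives \eqref{eq:cit2}.

In general let $N(Y)\subset k_A^n$ be the space spanned by the $\End(A)$-linear forms constant on $Y$. It has codimension $\dim[Y]$. The space $(N(Y)\cap\Q^n)/(N(Y')\cap\Q^n)$ embeds in $N(Y)/N(Y')$, and $[k_A:\Q]\le2$. Hence
\[
r(Y')-r(Y)\le2(\dim[Y']-\dim[Y])\le2(\dim Y'-\dim Y).\qedhere
\]
\end{proof}

\begin{Lemm}\label{lem:fib}
Let $W\subset A^n$ be irreducible over a field $D$. There is a dense open $W^\circ\subset W$, defined over $D$, such that $\dim Y\le\dim W-\dim MW$ whenever $Y\subset W$ is irreducible, $Y$ meets $W^\circ$, and the integer matrix $M$ is constant on $Y$.
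\end{Lemm}
\begin{proof}
Write $\pi_B$ for the quotient map by $B$. Choose $W^\circ$ so that, for all $B\in\mathcal B$, the fibres of $\pi_B|_W$ have the generic dimension at points of $W^\circ$. Take $Y'$ as in Fact~\ref{f:cit}, and let $[Y]$ and $[Y']$ be cosets of $B_0$ and $B$. Then $B_0\subset B\cap\ker M$, so
\begin{align*}
\dim Y&\le\dim Y'-\dim B/B_0\le\dim W-\dim\pi_BW-\dim B/B_0\\
&\le\dim W-\dim\pi_{B_0}W\le\dim W-\dim MW.\qedhere
\end{align*}
\end{proof}

\begin{Lemm}\label{lem:ecel}
The EC-property passes to elementary extensions.
\end{Lemm}
\begin{proof}
Irreducibility and dimension are definable in families. It therefore suffices to show that an irreducible $V=V_p$ of dimension $n/2$ is rotund as soon as $2\dim MV\ge\rk M$ for all $M\in\Sigma$.

Suppose $2\dim NV<\rk N$. Choose $v\in V$ at which the fibres of $N$ and of all $M\in\Sigma$ have the generic dimension. Let $Y$ be a component through $v$ of the fibre of $N$. Then $\Delta(Y)\ge(n-2\dim NV)-(n-\rk N)>0$. For $M$ and $Y'$ as in Lemma~\ref{lem:cit} we get $n-l<2\dim Y'\le n-2\dim MV$. So $2\dim MV<l$.
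\end{proof}

\section{Models on the complex numbers: generic directions}\label{sec:mod}

\subsection{The Models}

A \emph{natural structure} is a coloured structure $(A(\C),G)$ with $G=\exp(\eps\R)+\Gamma$, where $\eps$ is admissible, $\Gamma$ is a countable divisible group, and $G$ is dense. For elliptic curves density is automatic.

\begin{Thm}\label{thm:main}
Let $\Gamma$ be divisible of finite rank, and non-trivial if $A=\Gm$. Let $F_0\subset\C$ be a field of finite transcendence degree over $k_0$ with $\Gamma\subset A(F_0)$.
\begin{enumerate}
\item For all but countably many $\beta\in\R$, the group $G=\exp((1+\beta i)\R)+\Gamma$ defines a natural structure with base $F_0$, and $G(F_0)=\Gamma$.
\end{enumerate}
Now let $\A$ be any natural structure with a base $F_0$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\A$ has the EC-property and is superstable. If it is tame, it is $\omega$-stable.
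\item If $A$ has CM and $G$ is torsion-free, then $\A$ is not $\omega$-stable.
\item If $k_A=\Q$, then $\A$ is $\omega$-saturated, also after naming $F_0$.
\item If $k_A=\Q$, then $\A$ is isomorphic over $F_0$ to every natural structure which has base $F_0$ and the same group $G(F_0)$.
\end{enumerate}
\end{Thm}

Part (1) and the EC-property are proved in this section, and the rest in Section~\ref{sec:st}. Together with the next corollary, the theorem gives Theorems~A and~B. For Theorem~B, note that when $\Gamma$ is torsion-free so is $G$, because all torsion lies in $A(F_0)$.

\begin{Cor}
If $k_A=\Q$, every theory $T_{X_0}$ has an $\omega$-saturated natural model.
\end{Cor}
\begin{proof}
Embed $F_0=k_0(X_0)^{\rm alg}$ in $\C$ over $k_0$ and apply the theorem with $\Gamma=\Gamma_0$. This works unless $A=\Gm$ and $\Gamma_0$ is trivial. In that case choose $q\in\R$ with $e^q\notin F_0$, and apply the theorem to $\Gamma=\exp(\Q q)$ and $F_1=F_0\gen{e^q}$. Then $G(F_0)$ is trivial and $\delta(F_1/F_0)=1$. So $F_0$ is strong in $F_1$, hence strong.
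\end{proof}

For example, $(\C^*,\exp((1+\beta i)\R+\Q))$ is an $\omega$-saturated model of Poizat's original theory for all but countably many $\beta$.

The analytic input is the following lemma, proved in Subsection~\ref{ss:main}.

\begin{Lemm}[Main Lemma]\label{lem:main}
Let $Z$ be a connected real analytic manifold, let $t:Z\to\R^n$ be analytic and let $s\in\C^n$. Put $y=\exp(\eps t+s)$, and let $d$ be the dimension of the Zariski closure of $y(Z)$.
\begin{enumerate}
\item[(a)] If $\eps$ is an admissible constant and the $t_j$ span a $\Q$-vector space of dimension $m\ge1$ modulo constants, then $2d>m$.
\item[(b)] If $\eps=1+\beta i$ with $\beta:Z\to\R$ analytic and non-constant, and the functions $t_j$ are $\Q$-linearly independent, then $2d\ge n$.
\end{enumerate}
\end{Lemm}

\subsection{The Predimension Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For each $V\subset A^n$ over $F_0$ and each $s\in\exp^{-1}(\Gamma)^n$, consider the real analytic set
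\[
Z_{V,s}=\{(\beta,t)\in\R\times\R^n:\exp((1+\beta i)t+s)\in V\}.
\]
These sets have countably many strata in all. Exclude the value of $\beta$ on each stratum where $\beta$ is constant. Exclude also the countably many $\beta$ for which $\eps=1+\beta i$ is not admissible.

Fix a remaining $\beta$. Let $y=\exp(\eps t+s)$ with $s$ as above and $t\in\R^n$ linearly independent over $\Q$, and let $V$ be the locus of $y$ over $F_0$. On a stratum of $Z_{V,s}$ through $(\beta,t)$, the first coordinate is non-constant. The other coordinates are linearly independent functions, since their values at one point are independent. Lemma~\ref{lem:main}(b) gives
\[
2\trd(y/F_0)=2\dim V\ge n.
\]
The case $n=1$ shows that $G(F_0)=\Gamma$ and $\exp(\eps\R)\cap\Gamma=\{0\}$. If $y\in G^n$ is independent over $F_0$, then the corresponding $t$ is linearly independent. Hence $F_0$ is strong.

Finally, for $A=\Gm$ the infinite group $\Gamma$ embeds in the circle $\C^*/\exp(\eps\R)$, so $G$ is dense.
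\end{proof}

\subsection{Existential Closedness}

In this subsection $\eps$ is any admissible number.

\begin{Lemm}\label{lem:arc}
Let $V\subset A^n$ be irreducible over a field $F\subset\C$. Let $Z\subset\R^n$ be a connected analytic submanifold of positive dimension, and let $s\in\C^n$. Suppose that $\exp(\eps Z+s)$ lies in $V$ and contains a generic point of $V$ over $F$. Then there is an integer matrix $M$ with $l<n$ independent rows such that
\[
2(\dim V-\dim MV)>n-l.
\]
\end{Lemm}
\begin{proof}
Let the rows of $M$ be a basis of the $m\in\Z^n$ with $m\cdot t$ constant on $Z$. The Zariski closure $Y$ of $\exp(\eps Z+s)$ is irreducible, contains a generic point of $V$, and lies in a fibre of $M$. So $\dim Y\le\dim V-\dim MV$. By Lemma~\ref{lem:main}(a), $2\dim Y>n-l$.
\end{proof}

\begin{Prop}\label{p:ec}
Every natural structure has the EC-property.
\end{Prop}
\begin{proof}
Let $V$ be rotund of dimension $n/2$ and let $V'$ be a proper subvariety, both over a countable field $F$. Let $\pi:\C^n\to\C^n/(\eps\R)^n\cong\R^n$ be the projection. Choose a non-empty open subset $\Omega$ of the smooth locus of $\exp^{-1}(V\setminus V')$ on which $\pi$ has constant rank. It has real dimension $n$. By Baire's theorem it contains a point $x$ such that $\exp x$ is generic in $V$ over $F$.

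If the rank were less than $n$, the fibre through $x$ would contain a set $\eps Z+x$ as in Lemma~\ref{lem:arc}, with $0\in Z$. This would give $2\dim MV<l$, against rotundity. So $\pi(\Omega)$ is open. The set $\exp^{-1}(G^n)$ is dense and is a union of fibres of $\pi$, so it meets $\Omega$.
\end{proof}

\begin{Prop}\label{p:ccp}
Every countable subset of $\C$ lies in a countable field $D$ which is closed in $(A(\C),\exp(\eps\R)+A(D))$. Consequently, in a natural structure every countable set lies in a countable closed field.
\end{Prop}
\begin{proof}
Closing off in $\omega$ steps, we find a countable field $D$ containing the given set with the following property. If $V\subset A^n$ is defined over $D$, $s\in\exp^{-1}(A(D))^n$, and $\{t\}$ is a zero-dimensional stratum of $\{t'\in\R^n:\exp(\eps t'+s)\in V\}$, then $\exp(\eps t+s)\in A(D)^n$.

Let $y=\exp(\eps t+s)$, with $s$ as above, be an $n$-tuple independent over $D$, where $n\ge1$. Let $V$ be its locus over $D$. We show $2\dim V>n$ by induction on $n$. Since $y\notin A(D)^n$, a stratum through $t$ has positive dimension, so Lemma~\ref{lem:arc} gives a matrix $M$. The tuple $My$ is green, independent over $D$, and of length $l<n$. By induction, or trivially if $l=0$, we have $2\dim MV\ge l$. Adding the two inequalities gives $2\dim V>n$.

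For the last statement, take $D$ with $\Gamma\subset A(D)$. A closed field stays closed when the green group is made smaller.
\end{proof}

\subsection{Proof of the Main Lemma}\label{ss:main}

We may take $s=0$ and shrink $Z$ to a ball. Let $\mathcal O$ be the ring of complex-valued real analytic functions on $Z$, and $\mathcal M$ its fraction field. Conjugation acts on $\mathcal M$, and $d=\trd(y/\C)=\trd(\bar y/\C)$.

\emph{Case 1: $A^c$ is not isogenous to $A$.} Then $k_A=\Q$, and every connected algebraic subgroup of $A^n\times(A^c)^n$ is a product of subgroups of the two factors. Apply Fact~\ref{f:ax} to $z=(\eps t,\bar\eps t)$, whose exponential is $(y,\bar y)$.

In (a) we have $\dim B=2m$ and $\trd(z/\C)\le m$. So $2m+1\le m+2d$.

In (b), no non-trivial rational combination $u$ of the $t_j$ has $\eps u$ constant. Otherwise $u\neq0$ and $\beta u$ would both be constant. So $\dim B=2n$. As $\trd(z/\C)\le n+1$, we get $2n+1\le n+1+2d$.

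\emph{Case 2: $A^c$ is isogenous to $A$.} Spans and dimensions are now over $k_A$ unless stated otherwise. For a finite-dimensional subspace $U$ of $\mathcal O$ or of $\mathcal O/\C$, put $\theta(U)=\trd(\exp U/\C)$. This is monotone, and
\[
\theta(U)+\theta(U')\ge\theta(U+U')+\theta(U\cap U').
\]
Let $X$ be the span of the $\eps t_j$. The point $\exp(\lambda\bar u)$ is the image of $\overline{\exp u}$ under an isogeny, and $\lambda\bar X=\mu X$. Hence
\[
\theta(X)=\theta(\mu X)=d.
\]
Since the $t_j$ are real, their linear relations over $k_A$ are spanned by those over $\Q$. The same holds modulo constants.

(a) Work in $\mathcal O/\C$, where $\dim X=m$. For $U\neq0$, Fact~\ref{f:ax} gives
\[
\theta(U)\ge\dim U+1-\dim_\C\C U.
\]
Choose $u_1,\dots,u_r\in X\cap\mu^{-1}X$ forming a $\C$-basis of $\C(X\cap\mu X)$. Extend them by elements of $X$ to a $\C$-basis $u_1,\dots,u_q$ of $\C X$. The elements $u_1,\dots,u_q,\mu u_1,\dots,\mu u_r$ lie in $X$, and they are independent over $k_A$ because $\mu\notin k_A$. So $q+r\le m$, and
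\begin{align*}
2d&\ge\theta(X+\mu X)+\theta(X\cap\mu X)\\
&\ge\bigl(\dim(X+\mu X)+1-q\bigr)+\bigl(\dim(X\cap\mu X)-r\bigr)=2m+1-q-r>m.
\end{align*}

(b) Work in $\mathcal O$, where $\dim X=n$. Put $U=X+\mu X$ and $L=\C(\beta)=\C(\mu)$. Let $\tilde X$ and $\tilde U$ be the images of $X$ and $U$ in the $L$-vector space $\mathcal M/L$, and let $\rho=\dim_LL\tilde X$. By Fact~\ref{f:ax}, or trivially if $U\subset\C$,
\[
\dim(U+\C)/\C+1\le\trd(\beta,U,\exp U/\C)\le1+\rho+\theta(U).
\]
Since $\theta(U)\le2d$, it is enough to show that $\dim(U+\C)/\C\ge n+\rho$. The left side is $\dim\tilde U+\dim((U\cap L)+\C)/\C$, and we bound the two terms.

The $k_A[\mu]$-module $N$ generated by $\tilde X$ is finitely generated and torsion-free. It is therefore free, of rank at least $\rho$. The map $\tilde X\to N/\mu N$ is onto and kills $\tilde X\cap\mu\tilde X$. Hence
\[
\dim\tilde U=2\dim\tilde X-\dim(\tilde X\cap\mu\tilde X)\ge\dim\tilde X+\rho.
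\]
Next write $X\cap L=X_-\oplus X_+$, where $X_-$ consists of the rational functions in $X\cap L$ that vanish at $\mu=\infty$. Suppose $u_-+\mu u_+$ is constant, with $u_\pm\in X_\pm$. Then $u_+$ vanishes at $\infty$, so $u_+=0$, and then $u_-=0$. Thus
\[
\dim((U\cap L)+\C)/\C\ge\dim(X\cap L)=n-\dim\tilde X.
\]
Adding the two bounds completes the proof. \qed

\begin{Rem}
The proof of (a) also removes the restrictions on the curve from the conditional result of \cite{CZ}. Let $k_0$ be finitely generated and $\Gamma$ of finite rank. Assume Schanuel's conjecture if $A=\Gm$, and otherwise the Weak Elliptic Schanuel Conjecture of \cite[Section 3.2]{CZ} for $A$ and $A^c$. For numbers in place of functions, these give the inequalities of Fact~\ref{f:ax} used above, up to a bounded error. Repeat (a) for $t\in\R^n$, with $k_A(\mu)$-spans in place of $\C$-spans. This gives \eqref{eq:PI} for $\exp(\eps\R)$, and hence for $G$, since $G/\exp(\eps\R)$ has finite rank. So, conjecturally, parts (2)--(5) of Theorem~\ref{thm:main} apply in every admissible direction.
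\end{Rem}

\section{Stability and $\omega$-saturation}\label{sec:st}

\subsection{Green points on varieties}

In this subsection $\A$ is any coloured structure.

\begin{Lemm}\label{lem:cover}
Let $F$ be strong with $G(F)$ of finite rank, and let $V\subset A^n$ be irreducible over $F$. In each of the following cases there are finitely many equations $m\cdot y=\gamma$, with $0\neq m\in\Z^n$ and $\gamma\in G(F)$, such that every point $y$ described satisfies one of them:
\begin{enumerate}
\item[(a)] $2\dim V<n$ and $y\in V\cap G^n$;
\item[(b)] $k_A=\Q$, $2\dim V=n$, and $y\in V\cap G^n$ is not generic in $V$ over $F$.
\end{enumerate}
\end{Lemm}
\begin{proof}
Let $Y$ be the locus of $y$ over $F$, so that $\Delta(Y)\ge0$. Take $M\in\Sigma$ and $Y'$ from Lemma~\ref{lem:cit}. Then $2\dim Y'\ge n-l$. In case (a) this forces $l>0$. In case (b), \eqref{eq:cit2} gives
\[
(n-l)-\dim Y'\le r(Y)-\dim Y\le\dim Y<n/2,
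\]
and again $l>0$. Since $M$ is constant on $Y$, which has points over $F$, we have $My\in G(F)^l$.

Let $V_M$ be the closed set of points of $V$ at which the fibre of $M|_V$ has dimension at least $(n-l)/2$. Let $W_M$ be the closure of $MV_M$. Then $My\in W_M$ and $\dim W_M\le\dim V-(n-l)/2$. This is less than $l/2$ in case (a), and less than $l$ in case (b).

By Fact~\ref{f:ml}, $My$ lies in one of finitely many cosets $\gamma+B\subset W_M$. In both cases $[k_A:\Q]\dim B<l$. So the map from $\Q^l$ to the quotient of $k_A^l$ by the annihilator of $B$ has a kernel, and some non-zero $m'\in\Z^l$ annihilates $B$. Then $(m'M)\cdot y=m'\cdot\gamma$ and $m'M\ne0$. As $\Sigma$ is finite, only finitely many equations arise.
\end{proof}

\begin{Cor}\label{c:trans}
A strong field $F$ with $G(F)$ of finite rank is strong in every elementary extension.
\end{Cor}
\begin{proof}
For each $V$ the conclusion of Lemma~\ref{lem:cover}(a) is first-order. So in the extension no green $n$-tuple independent over $F$ has a locus of dimension less than $n/2$.
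\end{proof}

The next lemma replaces the Conjecture on Intersections with Tori, which is assumed in \cite[Section 4.5]{CZ}.

\begin{Lemm}\label{lem:generic}
Let $\A$ have the EC-property, let $F$ be strong, and let $V\subset A^n$ be rotund over $F$ of dimension $n/2$. Then $V$ has a green point generic over $F$ in each of the following cases:
\begin{enumerate}
\item $k_A=\Q$ and $G(F)$ has finite rank;
\item $F=D\gen b$ with $b$ a finite basis of $F$ over $D$, and the locus $W$ over $D$ of $(b,v)$, for $v$ generic in $V$ over $F$, satisfies $2\dim MW>\rk M$ for all integer matrices $M\neq0$.
\end{enumerate}
\end{Lemm}
\begin{proof}
(1) By rotundity, each equation from Lemma~\ref{lem:cover}(b) defines a proper subvariety of $V$. Choose a green point outside all of them.

(2) Let $N$ be the length of $(b,v)$, and put $e=\delta(F/D)=2\dim W-N$. The set $W^\circ$ of Lemma~\ref{lem:fib} contains $(b,v)$. So the EC-property gives a green $y\in V$ with $(b,y)\in W^\circ$. Let $Y$ be the locus of $(b,y)$ over $D$, and let $M$ be a matrix of rank $l=N-r(Y)$ which is constant on $Y$. Since $F$ is strong,
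\[
e\le e+2\trd(y/F)-\rk(y/F)=\Delta(Y)\le2(\dim W-\dim MW)-(N-l).
\]
The right side is $e-(2\dim MW-l)$, so $l=0$. Then $\Delta(Y)\ge e$ gives $Y=W$. Hence $y$ is generic in $V$ over $F$.
\end{proof}

\subsection{Back-and-forth}

A \emph{division sequence} of a green tuple $y$ is a sequence of green tuples with $y_1=y$ and $Ny_N=y_{N-1}$ for $N\geq2$.

\begin{Lemm}\label{lem:div}
Let $f:F_1\to F_2$ be a coloured isomorphism between fields of coloured structures $\A_1$ and $\A_2$. Let $y$ be a finite basis of $F_1'=F_1\gen y$ over $F_1$, and $y'$ a basis of $F_2'=F_2\gen{y'}$ over $F_2$. Fix a division sequence of $y$, and let $V_N$ be the locus of $y_N$ over $F_1$.
\begin{enumerate}
\item Suppose $y'$ has a division sequence with $y'_N$ generic in $fV_N$ over $F_2$ for all $N$. Then $f$ extends to a coloured isomorphism $F_1'\to F_2'$ with $y\mapsto y'$.
\item If $\A_1$ is tame, then $F_1'$ has a basis $y$ over $F_1$, which we call \emph{good}, for which it is enough that $y'$ be generic in $fV_1$ over $F_2$.
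\end{enumerate}
\end{Lemm}
\begin{proof}
(1) Extend $f$ by $y_N\mapsto y_N'$ and then to the algebraic closures. The group $G(F_1')$ is generated by $G(F_1)$ and the coordinates of the $y_N$, and similarly for $G(F_2')$.

(2) If all torsion is green in $\A_1$, the same holds in $\A_2$. Then any field extension of $f$ with $y\mapsto y'$ sends the $y_N$ to green tuples, and (1) applies. If $k_A=\Q$, then $[V_1]=A^n$. By Fact~\ref{f:kum}, the number of components of the preimage of $V_1$ under $N!$ is constant from some $N_0$ on. After replacing $y$ by $y_{N_0}$, all such preimages are irreducible. Then every division sequence of $y'$ satisfies (1).
\end{proof}

\begin{Cor}\label{c:count}
Let $P$ be a strong field of cardinality $\kappa$. Up to coloured isomorphism over $P$, there are at most $\kappa+2^{\aleph_0}$ pairs $(P',a)$ with $P'$ a green extension of $P$ and $a$ a finite tuple in $P'$. In the tame case there are at most $\kappa$.
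\end{Cor}
\begin{proof}
The extension $P'$ is determined by the sequence $(V_N)$. There are at most $\kappa$ choices for $V_1$, and finitely many for each later term given the previous one. In the tame case the locus of a good basis suffices. Given $P'$, there are $\kappa$ choices for $a$.
\end{proof}

Now let $\A_1$ and $\A_2$ have the EC-property, and let $D_i$ be a strong field of $\A_i$. Let $\I$ be the set of coloured isomorphisms $f:F_1\to F_2$ with $f(D_1)=D_2$, where $F_i$ is a strong green extension of $D_i$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $D_2$ is countable and $\A_2$ is $\aleph_1$-saturated.
\item[(b)] $k_A=\Q$ and $G(D_2)$ has finite rank.
\item[(c)] $\A_1$ is tame and $D_1$ is closed.
\item[($*$)] For every strong green extension $E_1$ of $D_1$ there is a strong green extension $E_2$ of $D_2$ with $\delta(E_2/D_2)\ge\delta(E_1/D_1)$.
\end{enumerate}

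\begin{Prop}\label{p:forth}
Assume \textup{($*$)} and one of \textup{(a)}, \textup{(b)}, \textup{(c)}. Then every $f\in\I$ extends within $\I$ to any given point of $\A_1$. If the hypotheses also hold with the indices exchanged, all members of $\I$ are elementary maps.
\end{Prop}
\begin{proof}
Let $f:F_1\to F_2$. We first treat two kinds of extension.

\emph{Step 0: $\delta(F_1'/F_1)=0$.} Let $y$ be a basis of $F_1'$ over $F_1$, of length $n$, chosen good in cases (b) and (c). Then $F_1'=F_1\gen y$, and each $V_N$ is rotund of dimension $n/2$ because $F_1$ is strong.

In case (a), the EC-property and saturation give a division sequence with each $y_N'$ generic in $fV_N$ over $F_2$. Indeed, finitely many of these conditions amount to choosing a green point of one $fV_N$ outside a proper subvariety. In cases (b) and (c), Lemma~\ref{lem:generic} gives a green $y'$ generic in $fV_1$ over $F_2$. In case (c), its hypothesis holds for the following reason. If $b$ is a basis of $F_1$ over $D_1$, then $(b,y)$ is independent over the closed field $D_1$.

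In all cases $y'$ is independent over $F_2$ and $\trd(y'/F_2)=n/2$. As $F_2$ is strong, $\delta(F_2\gen{y'}/F_2)=0$ and $y'$ is a basis. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:div}, $f$ extends within $\I$ to $F_1'$.

\emph{Step 1: $F_1'=F_1\gen g$ is strong, with $g$ green and $\delta(F_1'/F_1)=1$.} By ($*$) there is a strong green extension $E$ of $D_2$ with $\delta(E/D_2)>\delta(F_2/D_2)$. Suppose no green generator of $E$ is free over $F_2$. By Lemma~\ref{lem:basic}(3), $E$ then lies in some $F^*$ with $\delta(F^*/F_2)=0$. This gives $\delta(F^*/E)<0$, which is impossible. So some $g'\in G(E)$ is free over $F_2$. By Lemma~\ref{lem:basic}(4) and Lemma~\ref{lem:div}(1), with all $V_N=A$, the map $f$ extends within $\I$ by $g\mapsto g'$. Any green point free over $F_2$ would serve as $g'$.

In general, the given point lies in a strong green extension $F''$ of $F_1$, by Lemmas~\ref{lem:gen} and~\ref{lem:basic}(2). We use induction on $\trd(F''/F_1)$. If some intermediate field other than $F_1$ has predimension $0$ over $F_1$, apply Step~0 to it. Otherwise take any green $g$ in $F''$ but not in $F_1$. Then $\delta(F_1\gen g/F_1)=1$, and $F_1\gen g$ is strong in $F''$, hence strong. Apply Step~1.

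The last statement is the usual consequence of back-and-forth.
\end{proof}

\begin{Rem}\label{r:star}
Condition ($*$) is trivial if $(\A_1,D_1)=(\A_2,D_2)$. It also holds if $\A_2$ is natural and $D_2$ is countable. Indeed, every countable strong field $F$ lies in a countable closed field, by Proposition~\ref{p:ccp}, and the green points outside that field are free over $F$. So $D_2$ has strong green extensions of arbitrarily large predimension. By Corollary~\ref{c:trans}, ($*$) then holds as well if $\A_2$ is an elementary extension of a natural structure with base $D_2$.
\end{Rem}

\begin{Rem}\label{r:inf}
Suppose all members of $\I$ are elementary. Let $h:P_1\to P_2$ be a coloured isomorphism with $h(D_1)=D_2$, where $P_i$ is strong and generated over $D_i$ by possibly infinitely many green points. Then $h$ is elementary. For $P_1$ is the directed union of the hulls over $D_1$ of finite sets of green points, and the image of each hull is strong in $P_2$, hence strong.
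\end{Rem}

\subsection{Stability and saturation}

Let $\A$ be natural with base $F_0$, and let $\U$ be a sufficiently saturated and homogeneous elementary extension. Both have the EC-property, by Proposition~\ref{p:ec} and Lemma~\ref{lem:ecel}. The field $F_0$ is strong in $\U$, by Corollary~\ref{c:trans}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Apply Proposition~\ref{p:forth}, case (a), with $\A_1=\A_2=\U$ and $D_1=D_2=F_0$. A set of infinite cardinality $\kappa$ lies in the hull $P$ over $F_0$ of at most $\kappa$ green points, and $|P|\le\kappa$. Each tuple $a$ lies in a strong green extension $P'$ of $P$. By Remark~\ref{r:inf}, its type over $P$ is determined by the isomorphism class of $(P',a)$. By Corollary~\ref{c:count} there are at most $\kappa+2^{\aleph_0}$ types over $P$, and at most $\kappa$ in the tame case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
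Take $\alpha\in\End(A)\setminus\Z$. As $\alpha$ is not real, $\C=\eps\R+\alpha\eps\R$. So the definable homomorphism $G^2\to A(\C)$, $(g,h)\mapsto g+\alpha h$, is onto. Let $H$ be its kernel. Since $G^2$ is uniquely divisible, the snake lemma identifies $H/NH$ with the $N$-torsion of $A$, which has order $N^2$. So the groups $2^jH$ form an infinite descending chain of definable groups, which $\omega$-stability forbids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Take $\A_1=\U$, $\A_2=\A$ and $D_1=D_2=F_0$. Conditions (b) and ($*$) hold in both directions. A finite subset of $\A$ lies in a strong green extension $F\subset\C$ of $F_0$. The identity of $F$ belongs to $\I$ by Corollary~\ref{c:trans}. A type over $F$ is realised by some $a$ in $\U$. Extending the identity to $a$ gives a realisation in $\A$.
\end{proof}

\subsection{Uniqueness}

We use the following form of the categoricity theorem for quasiminimal classes. Types in it are quantifier-free.

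\begin{Fact}[{\cite[Theorem 2.3 and its proof]{BHHKK}}]\label{f:qm}
Consider structures in a fixed countable language, with a pregeometry $\cl$, satisfying the following.
\begin{enumerate}
\item[(i)] Whether $a\in\cl(b)$ depends only on the type of $(a,b)$.
\item[(ii)] The dimension is infinite, and closures of finite sets are countable.
\item[(iii)] If $H,H'$ are countable closed sets of the same type, $a\notin H$ and $a'\notin H'$, then $Ha$ and $H'a'$ have the same type.
\item[(iv)] Let $H,H'$ be countable closed sets or empty, and let $Hb$ and $H'b'$ have the same type, with $b,b'$ finite. For every $a$ there is $a'$ such that $Hba$ and $H'b'a'$ have the same type.
\end{enumerate}
Two such structures of the same dimension are isomorphic, provided they have closed substructures of dimension $\aleph_0$ which are isomorphic as structures with pregeometry.
\end{Fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
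Name the points of $A(F_0)$, and give $G$ all the relations definable in $\A$ without further parameters. For finite $Y\subset G$, let $d(Y)$ be the predimension over $F_0$ of the hull of $Y$. As usual (see \cite[Section 3.1]{CZ}), $d$ is the dimension function of a pregeometry $\cl$ on $G$. The set $\cl(Y)$ consists of the green points in the union of the extensions of predimension $0$ of the hull of $Y$. This union is the least closed field containing $F_0\gen Y$, by Lemma~\ref{lem:basic}(3). By Lemma~\ref{lem:gen}, the $\cl$-closed sets $H$ correspond to the closed fields $F_0\gen H$.

Proposition~\ref{p:ccp} gives (ii), and shows that the dimension is $2^{\aleph_0}$. By Corollary~\ref{c:trans}, hulls over $F_0$ are the same in $\A$ and in $\U$. An elementary map between countable subsets of $G$ extends to an automorphism of $\U$, and hence to a coloured isomorphism between their hulls. This gives (i).

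For (iii) and (iv), take $\A_1=\A_2=\A$, $D_1=F_0\gen H$ and $D_2=F_0\gen{H'}$. Proposition~\ref{p:forth} applies in both directions, by (c) if $H$ is closed and by (b) if $H$ is empty. The isomorphism between the hulls of $Hb$ and $H'b'$ belongs to $\I$, which gives (iv). In (iii), $a$ and $a'$ are free over $D_1$ and $D_2$, so Step~1 applies.

Now let $\A_1,\A_2$ be the two given structures, and take $D_1=D_2=F_0$. Let $P_i$ be a closed field of $\A_i$ whose green points have dimension $\aleph_0$. Hulls and extensions of predimension $0$ do not leave $P_i$, and in Step~1 the field $E$ can be taken inside $P_i$. So the members of $\I$ between subfields of $P_1$ and $P_2$ form a back-and-forth system. Both fields are countable, so we obtain an isomorphism $P_1\to P_2$ which is elementary and preserves $d$.

Fact~\ref{f:qm} now gives a bijection $G_1\to G_2$ preserving all algebraic relations over $F_0$. Since $\C=F_0\gen{G_i}$, it extends to an automorphism of $\C$ over $F_0$ carrying $G_1$ onto $G_2$.
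\end{proof}

\section{Models on the complex numbers: arbitrary directions}\label{sec:all}

We now drop the assumption that there is a base.

\begin{Thm}\label{thm:all}
Let $\eps$ be admissible.
\begin{enumerate}
\item Every countable subset of $\C$ lies in a countable field $D$ such that
\[
(A(\C),\ \exp(\eps\R)+A(D))
\]
is $\omega$-stable, even with a predicate for $D$.
\item A tame natural structure realises only countably many types over each countable set. Every definable subset of $G$ is countable or co-countable in $G$.
\end{enumerate}
\end{Thm}

Part (1) gives Theorem~C. For $A=\Gm$ and $\eps=1+\beta i$ we have $\C=\eps\R\oplus\R$, and we take for $Q$ the projection of $\exp^{-1}(D^*)$ to $\R$.

\begin{proof}
(1) Take $D$ from Proposition~\ref{p:ccp}. The structure is natural and tame, and $D$ is closed in it. Let $(A(K),G,C)$ be any elementary extension, with $C$ interpreting the predicate for $D$. It has the EC-property, and $A(C)\subset G$.

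We claim that $C$ is closed. Fix a family $(V_p)$ in $A^n$ over $k_0$, with $\Sigma$ as in Lemma~\ref{lem:cit}. The following holds in the natural structure:
\begin{quote}
if $p$ is in $D$, $2\dim V_p\le n$ and $y\in V_p\cap G^n$, then either $y\in A(D)^n$, or $My\in A(D)^l$ for some $M\in\Sigma$ with $l\ge1$ rows.
\end{quote}
Indeed, if $y\notin A(D)^n$, its locus $Y$ over $D$ has $\Delta(Y)>0$, and \eqref{eq:cit1} gives $l>0$. The statement is first-order, so it holds for $C$. Thus, for $n\ge1$, no green $n$-tuple independent over $C$ has $2\trd(y/C)\le n$. This proves the claim.

Apply Proposition~\ref{p:forth}, case (c), with both structures equal to $(A(K),G)$ and $D_1=D_2=C$. Members of $\I$ preserve $C$, so they are elementary in the language with $C$. The same holds for the maps of Remark~\ref{r:inf}.

Let a countable set of parameters be given. Taking a hull, we find a countable $Y\subset G$ such that $P=C\gen Y$ is strong, contains the parameters, and $Y$ spans $G(P)/A(C)$. Choose a countable field $C_0\subset C$ such that $P_0=C_0\gen Y$ contains the parameters and is algebraically independent from $C$ over $C_0$. Then $P_0$ and $C$ are linearly disjoint over $C_0$.

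Given a tuple $a$, choose a strong green extension $P\gen y$ containing it, with $y$ a basis over $P$. Choose a finite tuple $c$ in $C$ such that the ideal of $(y,a)$ over $P_0(C)$ is defined over $P_0(c)$. Then $P_0(c,y,a)$ and $C$ are linearly disjoint over $C_0(c)$. There are only countably many possibilities for the locus of $(c,y,a)$ over $P_0$. It remains to show that this locus determines the type of $a$ over $P_0$.

Suppose $(c',y',a')$, obtained in the same way, has the same locus. The resulting isomorphism $C_0(c)\to C_0(c')$ extends to an automorphism of $C$. By linear disjointness, this automorphism combines with the isomorphism $P_0(c,y,a)\to P_0(c',y',a')$. Passing to algebraic closures, we obtain $h:P\gen y\to P\gen{y'}$ which fixes $P_0$, preserves $C$, and sends $(y,a)$ to $(y',a')$.

All torsion is green. So $G(P\gen y)$ is the divisible hull of the group generated by $A(C)$, $Y$ and $y$, and similarly for $y'$. Hence $h$ is coloured, and it is elementary by Remark~\ref{r:inf}.

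(2) By Proposition~\ref{p:ccp} we may assume that the parameters form a countable closed field $D$. Apply Proposition~\ref{p:forth}, case (c), with $\A_1=\A_2$ the given structure and $D_1=D_2=D$. Every tuple lies in a strong green extension of $D$. So Corollary~\ref{c:count} shows that countably many types over $D$ are realised. All green points outside $A(D)$ are free over $D$, so by Step~1 they have the same type over $D$.
\end{proof}

In particular, for every real $\beta\neq0$ and every non-trivial countable divisible $Q\subset\R$, the set $\R$ is not definable in $(\C^*,\exp((1+\beta i)\R+Q))$. Otherwise continuum many types would be realised over a countable set. Whether these structures are $\omega$-stable for every $\beta\ne0$ when $Q$ has finite rank remains open.

\end{document}
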